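\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\def\U{\mathcal{U}}
\def\M{\mathbb{M}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\p{\mathfrak{p}}
\def\r{\mathfrak{r}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}

\title{Algebraically closed fields with two commuting automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the existentially closed models of the theory of algebraically closed fields of characteristic $0$ with two commuting automorphisms, or equivalently, of ACFA$_0$ with an automorphism.
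We show that their behaviour is decided by the action on roots of unity.
If, for some prime $\ell$, both automorphisms fix all roots of unity of $\ell$-power order, then the fixed field has a definable henselian valuation and the model has the strict order property.
Otherwise, the fixed field is pseudofinite, a version of the independence theorem holds, and the model is NSOP$_1$ in the sense of positive logic.
On the way, we prove that any obstruction to lifting two commuting automorphisms to the algebraic closure already occurs in a finite Galois extension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $G=\Z^2$, with generators $\sigma$ and $\tau$. A \emph{$G$-field} is a field on which $G$ acts by automorphisms.
For one automorphism, the existentially closed difference fields are the models of ACFA. They are algebraically closed, their fixed fields are pseudofinite, and their theory is simple, as shown by Z.~Chatzidakis and E.~Hrushovski \cite{ChHr}.
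For two commuting automorphisms, Hrushovski showed that there is no model companion.
T.~Hyttinen and K.~Kangas \cite{HK} proved that the existentially closed fields with commuting automorphisms are nevertheless simple in a non-elementary sense.

Their models are not algebraically closed in general, because commuting automorphisms need not have commuting lifts to the algebraic closure (\cite{HK}, Example 3.1).
This leaves open what happens if one insists on algebraically closed fields.
That condition is natural in difference algebra: I.~Bentsen \cite{Ben} showed that a $G$-field has an algebraic closure with a compatible action exactly when all irreducible difference polynomials over it have suitably generic solutions.
It is natural in model theory too.
Let $T$ be the theory of algebraically closed $G$-fields of characteristic $0$.
Its existentially closed models are those of the theory of ACFA$_0$ with an automorphism, since ACFA is inductive and automorphisms of algebraically closed difference subfields of its models are elementary \cite{ChHr}.
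A.~Pillay \cite{Pi} proved that adding an automorphism to a \emph{stable} theory gives a simple category of existentially closed models, and ACFA is a basic test case beyond stability.
The results on $T$ that we know of are negative. Failure of amalgamation is reported by H.~Kikyo \cite{Kik}, and \"O.~Beyarslan and P.~Kowalski \cite{BK} recently proved that no completion of ACFA has a model companion after adding an automorphism.

We show that the existentially closed models of $T$ fall into a tame and a wild class, separated by an arithmetic condition.

\begin{theorem}\label{main}
Let $M$ be an existentially closed model of $T$, and let $F$ be the field of elements fixed by $\sigma$ and $\tau$.
\begin{enumerate}[(a)]
\item Suppose there is no prime $\ell$ such that $\sigma$ and $\tau$ both fix all roots of unity of $\ell$-power order. Then $F$ is pseudofinite, and $M$ is NSOP$_1$ in the sense of positive logic.
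\item Suppose there is such a prime. Then $F$ has a definable non-trivial henselian valuation, and some existential formula has the strict order property and SOP$_1$ in $M$.
\end{enumerate}
\end{theorem}

Both cases occur. An existentially closed model containing $(\Q^{alg},\mathrm{id},\mathrm{id})$ falls under (b), so the simplicity theorems of \cite{HK} and \cite{Pi} do not extend to this setting. If $\sigma$ is complex conjugation on $\Q^{alg}$, we are in case (a).

Part (b) follows quickly from a theorem of J.~Koenigsmann that recovers valuations from Galois groups.
Most of the paper is devoted to (a), which says that this is the only source of SOP$_1$.
Its main ingredient is an independence theorem (Theorem \ref{ind}).
The difficulty is that the composite of an independent system of models of $T$ carries an action of $G$, but this action has to be lifted to the algebraic closure.
We prove a general criterion for lifting (Theorem \ref{lift}), and then show that for such a composite all the obstructions come from fixed fields.
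Our results are limited to two automorphisms and characteristic $0$, and we do not decide whether the models in (a) are simple.

Several ideas are borrowed.
Controlling finite stable extensions by their ramification goes back to \cite{ChHr}.
Lemma \ref{divisor} is a relative of the theorems of Jouanolou, Hrushovski and Cantat on invariant hypersurfaces (see \cite{BMT}).
Imposing a coheir-like condition on one of three types comes from \cite{HK}, and the combinatorics in Theorem \ref{nsop} follows A.~Chernikov and N.~Ramsey \cite{CR}.

In section 2, we study lifts to the algebraic closure.
In section 3, we treat periodic divisors and use them to descend finite extensions.
Section 4 contains the independence theorem, and section 5 the proof of Theorem \ref{main}.

All fields have characteristic $0$.
For a $G$-field $K$, we write $\Fix(K)$ for the fixed field and $\Per(K)$ for the field of elements with finite orbit, which is the relative algebraic closure of $\Fix(K)$ in $K$.
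We abbreviate ``existentially closed'' by e.c., always in the language of $G$-fields.
``Finitely generated'' always means finitely generated \emph{as a field}.
We use the following standard facts freely.
\begin{itemize}
\item If $k\subseteq K$ are $G$-fields, then $k$ and $\Fix(K)$ are linearly disjoint over $\Fix(k)$.
\item A $G$-field $k$ is e.c.\ in $K$ if and only if $K$ embeds over $k$ into an ultrapower $k^\U$. For any extension $k\subseteq K$, the subfields $K$ and $k^\U$ of $K^\U$ are linearly disjoint over $k$. If $t$ is a set of indeterminates fixed by $G$, then $k$ is e.c.\ in $k(t)$.
\item If $W$ is a $k$-vector space and $B/k$ is a field extension, then every $B$-subspace of $W\otimes_kB$ has a smallest field of definition containing $k$. A subspace preserved by a set of $k$-derivations of $B$ is defined over their field of constants (\cite{Bou}, II, \S 8).
\end{itemize}

\section{Lifting commuting automorphisms}

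\noindent
In this section, we show that lifting is governed by finite extensions, and we give a tool for finding the relevant ones.

\begin{definition}
Let $K$ be a $G$-field. A finite Galois extension of $K$ is \emph{stable} if $\sigma$ and $\tau$ extend to automorphisms of it, which need not commute. The \emph{core} $K^c$ is the union of the stable extensions inside $K^{alg}$.
\end{definition}

A stable extension is preserved by all lifts of $\sigma$ and $\tau$ to $K^{alg}$.
Conversely, if a finite extension is preserved by some lifts, then its normal closure is stable.
It follows that no proper finite extension $K^c(x)$ of $K^c$ is preserved by lifts of $\sigma$ and $\tau$.
Indeed, the minimal polynomial of $x$ and the expressions for $\sigma x$ and $\tau x$ have their coefficients in a stable extension $K_1$ of $K$, and then $K_1(x)$ is preserved, so $x\in K^c$.
The same remarks apply to a single automorphism.

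\begin{fact}[Babbitt]\label{babbitt}
Let $N/K$ be a Galois extension and let $\alpha$ be an automorphism of $N$ with $\alpha(K)=K$. Let $K_\alpha$ be the union of the finite extensions of $K$ in $N$ that are preserved by $\alpha$. Then for every $g\in\Gal(N/K_\alpha)$ there is $h\in\Gal(N/K_\alpha)$ with $g\alpha=h\alpha h^{-1}$.
\end{fact}

\begin{proof}
Two extensions of an ordinary difference field embed into a common extension whenever their cores do (\cite{Lev}, Theorem 5.4.22).
The extensions $(N,\alpha)$ and $(N,g\alpha)$ of $(K_\alpha,\alpha)$ have trivial cores.
By normality, their images in a common extension coincide.
\end{proof}

\begin{theorem}\label{lift}
For a $G$-field $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item the action of $G$ extends to $K^{alg}$;
\item it extends to every stable extension of $K$;
\item it extends to $K^c$.
\end{enumerate}
\end{theorem}

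\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by compactness.
Assume (iii). After replacing $K$ by $K^c$, we may assume that $K$ has no proper stable extension.

Let $K_\sigma$ be the union of the finite Galois extensions of $K$ to which $\sigma$ extends.
Lifts of $\sigma$ and $\tau$ commute modulo $\Gal(K^{alg}/K)$, so they all preserve $K_\sigma$.
Choose lifts $\sigma_1,\tau_1$ to $K_\sigma$.
If a finite Galois extension of $K$ inside $K_\sigma$ is preserved by $\tau_1$, then its finitely many $\sigma_1$-translates generate a stable extension, so it equals $K$.
By Fact \ref{babbitt}, we have $\sigma_1\tau_1\sigma_1^{-1}=h^{-1}\tau_1h$ for some $h\in\Gal(K_\sigma/K)$.
Replacing $\sigma_1$ by $h\sigma_1$, we may assume that $\sigma_1$ and $\tau_1$ commute.

Lift them to $\sigma_2,\tau_2$ on $K^{alg}$.
No proper finite extension of $K_\sigma$ is preserved by $\sigma_2$, and $\tau_2\sigma_2\tau_2^{-1}$ is another lift of $\sigma_1$.
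By Fact \ref{babbitt} again, it equals $h^{-1}\sigma_2h$ for some $h\in\Gal(K^{alg}/K_\sigma)$.
Now $\sigma_2$ and $h\tau_2$ are commuting lifts.
\end{proof}

In the next lemma, it is important that the subgroup need not be closed.

\begin{lemma}\label{abstract}
Let $N/K$ be a Galois extension, and let $\alpha,\beta$ be commuting automorphisms of $N$ that preserve $K$. Let $K'$ be the union of the finite extensions of $K$ in $N$ preserved by both.
Then every subgroup $D$ of finite index in $\Gal(N/K)$ that is normalised by $\alpha$ and $\beta$ contains $\Gal(N/K')$.
\end{lemma}

\begin{proof}
We may assume that $D$ is normal. Choose $m\geq1$ such that $\alpha^m$ and $\beta^m$ act trivially on the quotient.
Since $K_{\alpha^m}=K_\alpha$, every element of $\Gal(N/K_\alpha)$ has the form $h\alpha^mh^{-1}\alpha^{-m}$, and so lies in $D$.
Now apply the same argument to $K_\alpha/K$ and $\beta$.
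This suffices, because a finite extension of $K$ in $K_\alpha$ that is preserved by $\beta$ lies in $K'$.
\end{proof}

\begin{lemma}\label{kernel}
Let $K_1,\ldots,K_r$ be $G$-subfields of a $G$-field $K$, and suppose that the action of $G$ is extended to $B=KK_1^{alg}\cdots K_r^{alg}$.
Suppose that for each $j$ there is a $G$-embedding of $K$ over $K_j$ into an ultrapower $K_j^\U$, which maps each $K_i$, $i\neq j$, into an algebraically closed subfield of $K_j^\U$.
Then $B^c\subseteq BK^c$.
\end{lemma}

\begin{proof}
Write $\Omega=K^{alg}$ and $D_j=K_j^{alg}$.
By linear disjointness, the $j$th embedding extends to an embedding of $\Omega$ over $D_j$ into $D_j^\U$. It maps $D_i$ into $K_j^\U$ for $i\neq j$.
The group $\Gal(D_j/K_j)$ and the automorphisms $\sigma,\tau$ of $D_j$ act on $D_j^\U$ coordinatewise. They preserve $K$, and hence $\Omega$.
This gives a homomorphism
$$s_j:\Gal(D_j/K_j)\to\Gal(\Omega/K),$$
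not necessarily continuous, such that $s_j(g)$ acts as $g$ on $D_j$ and trivially on the other $D_i$.
It also gives commuting lifts $\alpha_j,\beta_j$ of $\sigma,\tau$ from $K$ to $\Omega$ that normalise the image of $s_j$.
In particular, $\Gal(B/K)=\prod_j\Gal(D_j/K_j)$.

Let $N$ be a stable extension of $B$.
Its normal closure over $K$ is again finite and stable over $B$, so we may assume that $N/K$ is Galois.
Then all lifts of $\sigma,\tau$ from $K$ preserve $N$.
Let $Q=\Gal(N/B)$, and let $P_j\subseteq \Gal(N/K)$ be the preimage of the factor $\Gal(D_j/K_j)$.
The image of $s_j$ in $P_j$ is a complement of the finite group $Q$.
By Lemma \ref{abstract}, it contains the intersection of the open subgroups of $P_j$ normalised by $\alpha_j$ and $\beta_j$.
Hence one of these open subgroups, say $U_j$, meets $Q$ trivially.
Replacing $U_j$ by the intersection of its finitely many conjugates in $\Gal(N/K)$, we may assume that it is normalised by all lifts of elements of $G$.
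Then $U=U_1\cdots U_r$ is an open subgroup of $\Gal(N/K)$ with the same property, and $U\cap Q=1$.
Its fixed field $N_0$ is stable over $K$, and $N=BN_0$.
\end{proof}

\section{Periodic divisors}

\noindent
Throughout this section, $k_0$ is an algebraically closed $G$-field and tensor products are taken over $k_0$.
For $G$-fields $A,B\supseteq k_0$, we write $AB$ for $\Frac(A\otimes B)$.
If $k$ is finitely generated over $k_0$, then $k\otimes B$ is a regular Noetherian domain.
A \emph{periodic divisor} of $k\otimes B$ is a prime ideal of height one with finite $G$-orbit.

\begin{lemma}\label{divisor}
Let $k,B\supseteq k_0$ be $G$-fields, with $k$ finitely generated over $k_0$. Suppose that $k_0$ is e.c.\ in $k$ or in $B$.
Then every periodic divisor $\p$ of $k\otimes B$ contains a non-zero element of the subring generated by $\Per(k)$ and $\Per(B)$.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $\p$ is invariant.
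Its smallest field of definition in $B$ is invariant, and it is finitely generated over $k_0$ because the ideal $\p$ is finitely generated.
We replace $B$ by this field.
The statement is now symmetric, so we may assume that $k_0$ is e.c.\ in $k$.
Let $X$ be a smooth projective model of $k$ over $k_0$, and let $D\subseteq X_B$ be the prime divisor given by $\p$.

Every valuation $v$ of $k/k_0$ has a Gauss extension $\tilde v$ to $kB$, given by $\tilde v(\sum a_i\otimes b_i)=\min v(a_i)$ when the $b_i$ are linearly independent over $k_0$.
Let $V_m$ consist of those $f\in kB$ such that $f\in\p^{-m}$ and $\tilde v(f)\geq0$ for all $v$.
This is a $G$-invariant $B$-vector space.
A prime divisor of $X_B$ either comes from a prime of $k\otimes B$ or has a Gauss valuation.
Thus $V_m\subseteq H^0(X_B,\mathcal O(mD))$, and $V_m$ is finite dimensional.

We first show that some $V_m$ contains a function with a pole along $D$.
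Since $k$ is a field, $\p$ is not defined over $k_0$. So there is a derivation $\delta$ of $B/k_0$, extended by zero on $k$, that does not preserve $\p$.
Let $g_a$ be local equations of $D$ on an affine cover $(U_a)$ of $X_B$, and put
$$e_{a,j}=\delta^{j-1}(\delta g_a/g_a),\qquad j\geq1.$$
If $U_a$ meets $D$, then $e_{a,j}$ has a pole of order exactly $j$ along $D$. It has no other pole on $U_a$.
The differences $e_{a,j}-e_{b,j}$ are regular on $U_a\cap U_b$, so each $j$ gives a class in the finite dimensional space $H^1(X_B,\mathcal O)$.
A linear relation among these classes gives $f\in kB$ with
$$f=\sum_{j\leq m} b_je_{a,j}+h_a\quad\text{on each }U_a,$$
where $b_j\in B$, $b_m\neq0$, and $h_a$ is regular on $U_a$.
Each $\tilde v$ has a centre in some $U_a$, and $\tilde v(\delta y)\geq\tilde v(y)$ for all $y\in kB$. Hence $\tilde v(f)\geq0$, and $f\in V_m$ is as required.

Next, we show that $V_m$ has a basis of fixed elements.
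Let $\bar f=(f_1,\ldots,f_r)$ be a basis, written as a column, so that $\gamma\bar f=C_\gamma\bar f$ with $C_\gamma\in GL_r(B)$ for $\gamma\in\{\sigma,\tau\}$.
Choose a finitely generated $k_0$-algebra $R$ with fraction field $k$.
Call a $k_0$-homomorphism $x:k_0[R,\sigma R,\tau R]\to k_0$ a \emph{$G$-point} if $x(\gamma y)=\gamma x(y)$ for $y\in R$ and $\gamma\in\{\sigma,\tau\}$.
Since $k_0$ is e.c.\ in $k$, the $G$-points are Zariski dense.
For any given $u\in kB$, we have $(\gamma u)(x)=\gamma(u(x))$ at all $G$-points outside a proper closed set.
By density, we can choose $G$-points $x_1,\ldots,x_r$ such that $Y=(f_i(x_j))$ is invertible and $\gamma Y=C_\gamma Y$.
Then the entries of $Y^{-1}\bar f$ form a fixed basis.

Thus there is a fixed $u\in kB$ with a pole along $D$.
Its values at $G$-points lie in $\Fix(B)$.
By density, $u$ is killed by every derivation of $B/k_0\Fix(B)$, extended by zero on $k$.
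So $u$ is algebraic over $k(c)$, where $c\subseteq\Fix(B)$ is a transcendence basis of $k_0\Fix(B)$ over $k_0$.
Its minimal polynomial has coefficients in $\Fix(k(c))=\Fix(k)(c)$.
As $\ord_\p(u)<0$, the valuation $\ord_\p$ is non-trivial on this field, and so $\p$ contains a non-zero element of $\Fix(k)[c]$.
\end{proof}

\begin{definition}
Let $A,B\supseteq k_0$ be $G$-fields, with $A$ algebraically closed, and let $A'=(k_0\Fix(A))^{alg}$.
We say that $A$ is \emph{inert along $B$} over $k_0$ if, for every $G$-subfield $k\subseteq A$ finitely generated over $k_0$, every periodic divisor of $k\otimes B$ contains a non-zero element of $(k\cap A')\otimes B$.
\end{definition}

By Lemma \ref{divisor}, this holds whenever $k_0$ is e.c.\ in $A$ or in $B$.

\begin{lemma}\label{descent}
If $A$ is inert along $B$ over $k_0$, then $(AB)^c\subseteq A\,(A'B)^c$.
\end{lemma}

\begin{proof}
Let $N$ be a stable extension of $AB$.
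It is obtained by base change from a finite extension $N_1$ of $k_1B$, for some finitely generated subfield $k_1$ of $A/k_0$, which need not be invariant.
Let $I_1$ be the radical ideal of the branch locus of the normalisation of $k_1\otimes B$ in $N_1$.
By purity of the branch locus, its minimal primes have height one.
Since $A$ is a filtered union of smooth $k_1$-algebras, $I=I_1(A\otimes B)$ is the radical ideal of the branch locus of the normalisation of $A\otimes B$ in $N$.
As $N$ is stable, $I$ is $G$-invariant.
Its smallest field of definition $k\subseteq A$ is therefore a $G$-subfield of $k_1$.
The finitely many minimal primes of $I\cap(k\otimes B)$ are periodic divisors.
By inertness, $I$ contains a non-zero element of $A'\otimes B$.

Let $\Psi=(A'B)^{alg}$. The ideal $I$ generates the unit ideal of $A\otimes_{A'}\Psi$, so the normalisation becomes finite \'etale over this ring.
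Every finite \'etale algebra over $A\otimes_{A'}\Psi$ splits.
Indeed, it descends to $U_\Psi$ for some smooth affine $A'$-variety $U$ with $\mathcal O(U)\subseteq A$.
In characteristic $0$, the \'etale fundamental group does not change under extension of algebraically closed base fields (\cite{SGA}, XIII, 4.6), so the algebra comes from $U$ and splits over $A$.

Hence $N\subseteq A\Psi$.
Since $A$ and $\Psi$ are linearly disjoint over $A'$, we have $\Gal(A\Psi/AB)=\Gal(\Psi/A'B)$.
Thus $N=A\,(N\cap\Psi)$, and $N\cap\Psi$ is stable over $A'B$.
\end{proof}

\section{Independence}

\noindent
We now amalgamate three models of $T$.
The theory $T$ does not have the amalgamation property, so a type should not be expected to be determined by the algebraic closure of a realisation.
We therefore allow the three models to be arbitrarily large, so that they can contain witnesses for existential formulae.
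We need one remark about pure fields.

\begin{lemma}\label{free}
Let $x$ be algebraically independent over $\Q$, and write $\Omega_S=\Q(S)^{alg}$ for $S\subseteq x$.
For $S,S_1,\ldots,S_r\subseteq x$, the fields $\Omega_S$ and $\Omega_{S_1}\cdots\Omega_{S_r}$ are linearly disjoint over $P=\Omega_{S\cap S_1}\cdots\Omega_{S\cap S_r}$.
\end{lemma}

\begin{proof}
Send $x\setminus S$ to algebraically independent elements of a large ultrapower $(\Q^{alg})^\U$. This extends to an embedding of $\Omega_x$ over $\Omega_S$ into $\Omega_S^\U$.
It maps $\Omega_{S_i}$ into $\Omega_{S\cap S_i}^\U\subseteq P^\U$, and $P^\U$ is linearly disjoint from $\Omega_S$ over $P$.
\end{proof}

For a model $M$ of $T$, we write $F=\Fix(M)$ and $C=\Per(M)=F^{alg}$.
The profinite completion $\widehat G$ acts on $C$, and the map $\widehat G\to\Gal(C/F)$ is onto.

\begin{theorem}\label{ind}
Let $M$ be an e.c.\ model of $T$ such that $\Gal(C/F)$ is procyclic.
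Let $A_1,A_2,A_3\supseteq M$ be models of $T$. For $i<j$, let $N_{ij}$ be a model of $T$ that contains $A_i$ and $A_j$ as subfields algebraically independent over $M$.
Suppose that
\begin{enumerate}[(i)]
\item $A_2$ and $A_3$ are e.c.\ models of $T$;
\item there is a $G$-embedding of $N_{12}$ over $A_1$ into an ultrapower $A_1^\U$ that maps $A_2$ into $M^\U$.
\end{enumerate}
Then the $N_{ij}$ embed into a model of $T$, compatibly on the $A_i$, so that $A_1,A_2,A_3$ are algebraically independent over $M$.
\end{theorem}

\begin{proof}
We write $N_{ji}=N_{ij}$.
Let $t_i$ be a transcendence basis of $\Fix(A_i)$ over $F$; it is algebraically independent over $M$.
Let $t_{ij}\subseteq\Fix(N_{ij})$ be a transcendence basis of $A_iA_j\Fix(N_{ij})$ over $A_iA_j$.
Put
$$A_i'=M(t_i)^{alg},\qquad N_{ij}'=\bigl(A_iA_j(t_{ij})\bigr)^{alg}.$$
Choose transcendence bases of $C$ over $\Q$, of $M$ over $C$, of $A_i$ over $M$ containing $t_i$, and of $N_{ij}$ over $A_iA_j$ containing $t_{ij}$.
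Embed the pure fields $N_{ij}$ compatibly into an algebraically closed field so that the disjoint union of these bases is algebraically independent.
By Lemma \ref{free}, the fields $N_{12}$ and $N_{13}$ are linearly disjoint over $A_1$, the fields $N_{12}N_{13}$ and $N_{23}$ are linearly disjoint over $A_2A_3$, and similarly after permuting the indices.
Hence the actions of $G$ glue to an action on
$$L=N_{12}N_{13}N_{23}.$$
We must extend this action to $L^{alg}$.
Let $t$ be the union of all the $t_i$ and $t_{ij}$, and let $\Phi=F(t)^{alg}$.
We will show that $L^c\subseteq L\Phi$, and then let $G$ act on $L\Phi$.

\medskip\noindent
\textbf{Claim.} \emph{Let $\{i,j,l\}=\{1,2,3\}$ and $k_0=(A_iA_j)^{alg}\subseteq N_{ij}$. Let $E$ and $H$ be $G$-fields with $A_iA_l\subseteq E\subseteq N_{il}$ and $A_jA_l\subseteq H\subseteq N_{jl}$.
Suppose that $A_j$ is an e.c.\ model of $T$, and that $E$ embeds over $A_i$ into $A_i^\U$ with $A_l$ going into $M^\U$.
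Then $N_{ij}$ is inert over $k_0$ along every $G$-field $B\subseteq L$ that is an algebraic extension of $k_0EH$.}

\medskip\noindent
\emph{Proof of the claim.}
Write $N=N_{ij}$ and $N'=N_{ij}'$.
Let $k\subseteq N$ be a $G$-subfield finitely generated over $k_0$, and let $\p$ be a periodic divisor of $k\otimes_{k_0}B$.
Periodic divisors contract to periodic divisors under algebraic extensions of $B$, so we may assume that $B=k_0EH$.
By linear disjointness, we may regard $NE$ as a $G$-subfield of $N^\U$, with $E\subseteq A_i^\U$ and $A_l\subseteq M^\U$.
In particular, $k_0$ is e.c.\ in $k_0E$.
If $\p$ meets $k\otimes_{k_0}k_0E$ non-trivially, we are done by Lemma \ref{divisor}.

Assume that it does not, and put $K=A_jA_l$.
Then the local ring of $\p$ is a localisation of $kE\otimes_KH$.
Let $k_B\subseteq B$ be the smallest field of definition of $\p$, which is finitely generated over $k_0$.
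There is a smallest field $H_0$ with $K\subseteq H_0\subseteq H$ and $k_B\subseteq k_0EH_0$, and it is finitely generated over $K$.
(For each generator $b$ of $k_B$, take the field of definition of the $H$-space of pairs $(g,h)$ from $k_0E\otimes_KH$ with $g=bh$.)
The field $H_0$ is invariant under the stabiliser of $\p$.
The centre $\r$ of $\ord_\p$ on $kE\otimes_KH_0$ is non-zero because $k_B\subseteq k_0EH_0$, and it has height one by flatness.

Let $K_1$ be the algebraic closure of $K$ in $H_0$. It is finite over $K$, and $K\subseteq A_j^\U$.
Choose an embedding of $K_1$ over $K$ into $A_j^\U$.
There are only finitely many such embeddings, so this one is equivariant for a subgroup $G'$ of finite index in the stabiliser of $\p$.
Thus $G'$ acts on the regular Noetherian domain $N^\U\otimes_{K_1}H_0$, which is faithfully flat over $kE\otimes_KH_0$.
Let $\r^*$ be a minimal prime over $\r$ in this ring. It has height one and a finite $G'$-orbit.

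We show that $\r^*$ contains a non-zero element of $(N')^\U\otimes_{K_1}H_0$.
This is clear if it contains a non-zero element of $A_j^\U\otimes_{K_1}H_0$.
Otherwise, it gives a periodic divisor of $N^\U\otimes_{A_j^\U}S$, where $S=\Frac(A_j^\U\otimes_{K_1}H_0)$ is finitely generated over $A_j^\U$.
By \L o\'s's theorem, $A_j^\U$ is e.c.\ in $N^\U$, and $\Per(N^\U)\subseteq(N')^\U$.
So we can apply Lemma \ref{divisor} to $G'$ and clear denominators.

Now let $\partial$ be a derivation of $k$ that vanishes on $k_0\Fix(k)$.
Since $k$ and $k_0\Fix(N)$ are linearly disjoint over $k_0\Fix(k)$, it extends to a derivation of $N$ vanishing on $N'$.
Its ultrapower vanishes on $(N')^\U$, which contains $E$ and $K_1$. Extend it by zero on $H_0$.
In characteristic $0$, a derivation of a regular domain preserves each prime of height one that contains a non-zero constant.
So our derivation preserves $\r^*$, hence $\r$, hence $\p\cap(k\otimes_{k_0}k_B)$, and hence $\p$.
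As $\partial$ was arbitrary, $\p$ is defined over the algebraic closure of $k_0\Fix(k)$ in $k$, which lies in $N'$.
This proves the claim.

\medskip
We now compute the core. Each of the first five steps passes from a field $L_1$ to a subfield $L_2$ with $L_1^c\subseteq L_1L_2^c$.

\emph{Step 1.} We apply the claim and Lemma \ref{descent} three times.
First we replace $N_{13}$ by $N_{13}'$, using $(i,j,l)=(1,3,2)$, $E=N_{12}$ and $H=N_{23}$. The required embedding is (ii).
Next we replace $N_{23}$ by $N_{23}'$, using $(i,j,l)=(3,2,1)$, $E=A_1A_3(t_{13})$ and $H=N_{12}$.
Finally we replace $N_{12}$ by $N_{12}'$, using $(i,j,l)=(1,2,3)$, the same $E$, and $H=N_{23}'$.
In the last two cases, the embedding of $E$ exists because $M$ is e.c.\ in $A_l(t_{13})$, and $N_{13}'$ is algebraic over $E$.
We arrive at $N_{12}'N_{13}'N_{23}'$.

\emph{Step 2.} We pass to $A_1A_2A_3(t_{12},t_{13},t_{23})$ by Lemma \ref{kernel}, applied to the three subfields $K_{ij}=A_iA_j(t_{ij})$.
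To check the hypothesis for $K_{ij}$, embed $A_l(t_{il},t_{jl})$ over $M$ into some $M^\U$.
By linear disjointness, this gives an embedding of the whole field into $K_{ij}^\U$, which maps $K_{il}$ into $A_i^\U$ and $K_{jl}$ into $A_j^\U$.

\emph{Step 3.} Since $M$ is e.c.\ in each $A_i$, three applications of Lemma \ref{descent} over $M$ take us to $A_1'A_2'A_3'(t_{12},t_{13},t_{23})$.

\emph{Step 4.} We pass to $M(t)$ by Lemma \ref{kernel}, applied to the subfields $M(t_i)$. For the $i$th embedding, send the elements of $t\setminus t_i$ to algebraically independent fixed elements of some $M^\U$.

\emph{Step 5.} Since $C$ is e.c.\ in $C(t)$ and $(C\Fix(M))^{alg}=C$, Lemma \ref{descent} over $C$ gives
\begin{equation}\label{const}
M(t)^c\subseteq M\,C(t)^c\subseteq M\Phi.
\end{equation}
Altogether, $L^c\subseteq L\Phi$.

\emph{Step 6.} Let $P_{ij}=F(t_i,t_j,t_{ij})^{alg}\subseteq\Per(N_{ij})$ and $P=P_{12}P_{13}P_{23}$.
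By Lemma \ref{free}, $\Phi$ and $L$ are linearly disjoint over $P$. So it suffices to extend the action of $G$ from $P$ to $\Phi$.

Having an element with a given stabiliser of finite index is an existential statement.
As $M$ is e.c., every element of $\Per(N_{ij})$ has the same stabiliser as some element of $C$.
Hence $\widehat G$ acts on $P$ through the procyclic group $\Gal(C/F)$.
Let $\gamma$ be a topological generator, and write $\sigma=\gamma^a$ and $\tau=\gamma^b$ with $a,b\in\widehat\Z$.
The automorphism $\gamma$ of $P$ fixes $F(t)$, so it extends to $\tilde\gamma\in\Gal(\Phi/F(t))$.
Then $\tilde\gamma^a$ and $\tilde\gamma^b$ are commuting extensions of $\sigma$ and $\tau$.

Thus the action on $L$ extends to $L\Phi$, and hence to $L^c$. By Theorem \ref{lift}, it extends to $L^{alg}$.
\end{proof}

Conditions (i) and (ii) were used only in Step 1. That step is empty if the $N_{ij}$ contain no transcendental witnesses, and we obtain the following form of the independence theorem, with no analogue of the niceness assumption of \cite{HK}.

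\begin{corollary}
If each $N_{ij}$ is algebraic over $A_iA_j$, then Theorem \ref{ind} holds without (i) and (ii). \qed
\end{corollary}

\section{The dichotomy}

\noindent
We first recall the setting of positive logic from \cite{Pi} and \cite{DK}.
An e.c.\ model $M$ of $T$ extends to a monster model $\M$, that is, an e.c.\ model which is saturated and homogeneous for existential types over small sets.
Types will be existential types in $\M$.
The following definition is due to L.~Haykazyan and J.~Kirby \cite{HaK}.

\begin{definition}
An existential formula $\phi(x,y)$ has \emph{SOP$_1$} if there are an existential formula $\psi(y_1,y_2)$ and tuples $(a_\eta)_{\eta\in2^{<\omega}}$ in $\M$ such that
\begin{enumerate}[(i)]
\item $\{\phi(x,a_{\rho|n}) : n<\omega\}$ is consistent for each $\rho\in2^\omega$;
\item $\psi(y_1,y_2)\wedge\phi(x,y_1)\wedge\phi(x,y_2)$ has no realisation in $\M$;
\item $\psi(a_{\eta1},a_\nu)$ holds whenever $\nu$ extends $\eta0$.
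\end{enumerate}
We say that $M$ is \emph{NSOP$_1$} if no existential formula has SOP$_1$.
\end{definition}

The wild case rests on the following part of a theorem of Koenigsmann (\cite{Koe}; \cite{EP}, Theorem 5.4.3).

\begin{fact}\label{koenigsmann}
Suppose that a Sylow $\ell$-subgroup of the absolute Galois group of a field is abelian and not procyclic.
Then the field has a henselian valuation whose residue characteristic is not $\ell$ and whose value group is not $\ell$-divisible.
\end{fact}

\begin{lemma}\label{wild}
Let $M$ be an e.c.\ model of $T$.
Then $\Gal(C/F)$ fails to be procyclic if and only if $F$ contains the group $\mu_{\ell^\infty}$ of roots of unity of $\ell$-power order for some prime $\ell$.
In that case, the conclusions of Theorem \ref{main}(b) hold.
\end{lemma}

\begin{proof}
Suppose first that $\mu_{\ell^\infty}\subseteq F$. We use actions on Hahn series, as in \cite{BH} and \cite{BK}.
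Choose a homomorphism $\epsilon:\Q\to\mu_{\ell^\infty}$ with $\epsilon(1)=1$ and $\epsilon(1/\ell)\neq1$.
On the algebraically closed field of Hahn series over $M$ with value group $\Q\times\Q$, extend the automorphisms termwise by
$$\sigma(m\,y^pz^q)=\sigma(m)\epsilon(p)\,y^pz^q,\qquad \tau(m\,y^pz^q)=\tau(m)\epsilon(q)\,y^pz^q.$$
They commute because the values of $\epsilon$ are fixed.
The element $y^{1/\ell}+z^{1/\ell}$ has stabiliser $\ell G$, so some element of $M$ does too.
Hence $\Gal(C/F)$ maps onto $(\Z/\ell\Z)^2$.

Conversely, suppose that the abelian group $\Gal(C/F)$ is not procyclic.
Then some Sylow $\ell$-subgroup is not procyclic. Let $v$ be the valuation on $F$ given by Fact \ref{koenigsmann}, and choose $a\in F^*$ with $v(a)\notin\ell\,v(F^*)$.
The extension $F(a^{1/\ell^n})/F$ is totally ramified of degree $\ell^n$.
It is Galois, since $\Gal(C/F)$ is abelian, so it contains the $\ell^n$th roots of unity.
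They therefore lie in the residue field of $F$, and in $F$ by Hensel's lemma.

For $c\in F$ and $y\in F^*$, let $B(c,y)$ be the set of $x\in F$ such that $y^\ell+a(x-c)^\ell$ is an $\ell$th power in $F$. This is a variant of J.~Robinson's formula.
The two summands have different values, so Hensel's lemma gives
$$B(c,y)=\{x\in F : v(a)+\ell v(x-c)>\ell v(y)\}.$$
The ring $\{z\in F : zB(0,1)\subseteq B(0,1)\}$ is definable, and it is the ring of a non-trivial coarsening of $v$, which is henselian.

Both $x\in B(c,y)$ and its negation are existential conditions in $M$ on elements of $F$.
Indeed, as $\mu_\ell\subseteq F$, a non-zero element of $F$ is an $\ell$th power in $F$ if it has a fixed $\ell$th root, and is not one if it has an $\ell$th root moved by $G$.
The sets $B(c,y)$ are ultrametric balls, and each contains two disjoint smaller ones.
This gives the strict order property, and a binary tree of balls.
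Two balls are disjoint if and only if neither contains the given centre of the other. We take this existential condition as $\psi$, with $a$ included among the parameters.
That $\psi$ implies disjointness is a universal statement over $M$, so it also holds in $\M$. Thus the tree witnesses SOP$_1$.
\end{proof}

\begin{lemma}\label{psf}
Let $M$ be an e.c.\ model of $T$ such that $\Gal(C/F)$ is procyclic. Then $F$ is pseudofinite.
\end{lemma}

\begin{proof}
Write $\sigma=\gamma^a$ and $\tau=\gamma^b$ on $C$, where $\gamma$ is a topological generator. We can choose $a$ and $b$ so that they generate the unit ideal of $\widehat\Z$.
Let $K$ be a finitely generated regular extension of $F$ with trivial action, and let $\tilde\gamma\in\Gal(K^{alg}/K)$ be any extension of $\gamma$.
Then $\tilde\gamma^a$ and $\tilde\gamma^b$ define an action of $G$ on $MK^{alg}=\Frac(M\otimes_CK^{alg})$.
If $t$ is a transcendence basis of $K/F$, then $(MK)^c\subseteq M(t)^c\subseteq MK^{alg}$, as in (\ref{const}).
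By Theorem \ref{lift}, the $G$-field $(MK)^c$ extends to a model of $T$.
As $M$ is e.c.\ and $K$ is arbitrary, every absolutely irreducible variety over $F$ has an $F$-point.

Now let $K$ be the field of invariants of a cyclic permutation of the variables in $F(t_1,\ldots,t_m)$, and let $\tilde\gamma$ induce this permutation.
Then $t_1\in(MK)^c$ has an orbit of size $m$. Hence so does some element of $M$, and $F$ has an extension of degree $m$.
So $\Gal(C/F)\cong\widehat\Z$, and $F$ is pseudofinite.
\end{proof}

\begin{theorem}\label{nsop}
Let $\M$ be a monster model whose fixed field contains $\mu_{\ell^\infty}$ for no prime $\ell$. Then no existential formula has SOP$_1$ in $\M$.
\end{theorem}

\begin{proof}
Suppose that $\phi(x,y)$ and $\psi(y_1,y_2)$ witness SOP$_1$.
By compactness for existential formulae, we may index the tree by $2^{<\kappa}$, where $\kappa=(2^{\aleph_0})^+$.

For $\alpha<\omega_1$, we construct a continuous chain of countable e.c.\ submodels $M_\alpha$ of $\M$, a continuous chain of nodes $\nu_\alpha$, and tuples $b_\alpha,c_\alpha\in M_{\alpha+1}$.
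Given $M_\alpha$ and $\nu_\alpha$, there are $\xi<\xi'<\kappa$ such that
$$c_\alpha=a_{\nu_\alpha0^\xi1}\quad\text{and}\quad b_\alpha=a_{\nu_\alpha0^{\xi'}1}$$
have the same type over $M_\alpha$. Put $\nu_{\alpha+1}=\nu_\alpha0^{\xi'}1$.
Then $\psi(c_\beta,b_\alpha)$ holds for $\beta\leq\alpha$, and some $a$ realises all the formulae $\phi(x,b_\alpha)$.
Choose a continuous chain of countable e.c.\ submodels $D_\alpha\supseteq M_\alpha\cup\{a\}$.

There is a limit ordinal $\alpha<\omega_1$ with the following two properties, since each holds on a closed unbounded set.
\begin{enumerate}[(1)]
\item $D_\alpha$ is algebraically independent from $\bigcup_{\beta<\omega_1}M_\beta$ over $M_\alpha$.
\item If $\theta(y,m)$ is an existential formula over $M_\alpha$ satisfied by $b_\alpha$, then it is satisfied by some $b_\beta$ with $\beta<\alpha$ and $m\in M_\beta$.
\end{enumerate}
For (1), close under the fields of definition of the loci of finite tuples. For (2), close under the map that sends a formula over $M_\gamma$ to the least $\beta\geq\gamma$, if any, such that $b_\beta$ satisfies it.
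In the situation of (2), the tuple $c_\beta\in M_\alpha$ satisfies $\theta(y,m)$ as well.

Put $M=M_\alpha$, $A_1=M_{\alpha+1}$, $A_3=D_\alpha$ and $b=b_\alpha$.
By (2), every finite part of the diagram of $A_1$ over $M$ is realised in $M$ with $b$ going to some $c_\beta$, $\beta<\alpha$.
So there is an embedding of $A_1$ over $M$ into an ultrapower $M^\U$ that sends $b$ to a tuple $b'$ represented by such tuples $c_\beta$.
Let $A_2$ be its image, and let $N_{12}=A_1^\U$.
Then $\psi(b',b)$ holds in $N_{12}$, and $A_1$ and $A_2$ are algebraically independent over $M$.
Let $N_{13}=\M$, and let $N_{23}$ be an isomorphic copy of $N_{13}$ over $A_3$ in which $A_1$ is replaced by $A_2$.

By Lemma \ref{wild}, the fixed field of $M$ has procyclic absolute Galois group, so Theorem \ref{ind} applies.
It gives a model of $T$ extending $M$ in which
$$\psi(b',b)\wedge\phi(a,b')\wedge\phi(a,b)$$
holds. Since $M$ is e.c., the formula $\psi(y_1,y_2)\wedge\phi(x,y_1)\wedge\phi(x,y_2)$ is realised in $M$, a contradiction.
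\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) is Lemma \ref{wild}.
In case (a), the same lemma shows that $\Gal(C/F)$ is procyclic, and we apply Lemma \ref{psf} and Theorem \ref{nsop}.
\end{proof}

\vspace{0.5cm}

\noindent
\textbf{Open questions}

\begin{enumerate}[1.]
\item Are the models in Theorem \ref{main}(a) simple?
\item Is there a similar dichotomy for three or more commuting automorphisms? Our proof of Theorem \ref{lift} uses that there are only two.
\item What happens in positive characteristic, where wild ramification invalidates the proof of Lemma \ref{descent}?
\end{enumerate}

\end{document}
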